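\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\overline 0}}
\newcommand{\god}{\mathfrak g_{\overline 1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sD}{\mathscr D}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wPi}{\widehat\Pi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\C}{\mathbb C}
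\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Direct integral decomposition and Glimm's theorem\\ for nuclear Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,\g)$ be a separable Lie supergroup such that $G$ is modelled on a nuclear space and has an exponential function. We prove that every unitary representation of $(G,\g)$ on a separable Hilbert space is a direct integral of irreducible ones. The proof singles out the unitary representations among the representations of a separable $C^*$-algebra by means of semicontinuous elements of its bidual.

We then extend Glimm's theorem to these supergroups. Disintegration is unique if and only if $(G,\g)$ is of type I. When $G$ is metrizable, this holds if and only if the unitary dual is countably separated. If $(G,\g)$ is not of type I, its unitary representations contain the representations of the CAR algebra as a full subcategory. In particular, the results apply to the smooth unitary representations of diffeomorphism groups, loop groups and gauge groups.
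\end{abstract}

\section{Introduction}

Infinite dimensional Lie supergroups, such as the Neveu--Schwarz and Ramond supergroups, occur as symmetries of supersymmetric field theories. Diffeomorphism groups, loop groups and gauge groups play the same part in the purely even case. Much work has gone into constructing and classifying their irreducible unitary representations. To pass from there to all unitary representations, one has to know whether these decompose into irreducible ones, and whether they do so in only one way.

For a second countable locally compact group, both questions are answered by the group $C^*$-algebra. Decompositions always exist. By Glimm's theorem \cite{Gl,Di}, they are unique exactly when the group is of type I, and this happens exactly when its unitary dual is countably separated. Neeb and Salmasian \cite{NS15} brought finite dimensional Lie supergroups, with unitary representations in the sense of \cite{CCTV}, within reach of this theory by constructing a $C^*$-algebra with the same representations. Their construction rests on Haar measure and on the Dixmier--Malliavin Theorem.

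In infinite dimensions, the results known to us concern special classes. The Bochner--Minlos Theorem \cite{GV} covers nuclear vector groups. Hegerfeldt \cite{He} and Borchers and Yngvason \cite{BY} decomposed states of nuclear $*$-algebras. Shimomura \cite{Sh} used quasi-invariant measures to decompose representations of diffeomorphism groups under a supplementary hypothesis. A more systematic approach is to look for a \emph{host algebra} \cite{Gr}, a $C^*$-algebra whose representations correspond bijectively to a class of group representations. Neeb, Salmasian and Zellner \cite{NSZ} constructed host algebras for semibounded representations from smoothing operators, and announced similar results for certain supergroups; see also the survey \cite{Ne15}. We know of no version of Glimm's theorem for infinite dimensional Lie groups that does not presuppose a host algebra.

In this paper we answer both questions for all \emph{nuclear} Lie supergroups (Definition \ref{dfn-super}), a class which contains all the examples named above. As usual for supergroups, smoothness of the representation of $G$ is part of the definition of a unitary representation. Our first main result, Theorem \ref{thm-exist}, says that a unitary representation can be disintegrated along any abelian von Neumann algebra of intertwining operators. In particular, it is a direct integral of irreducible unitary representations. This fails without nuclearity, already for the additive group of a Hilbert space.

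We do not construct a host algebra. Instead we use a separable $C^*$-algebra $\cA$ which has too many representations, and identify the right ones. Nuclearity provides Laplacians of infinite order whose form domains exhaust the smooth vectors. The main point is that their quadratic forms are lower semicontinuous affine functions on the state space of $\cA$. They therefore give rise to elements $R_\bq$ of $\cA^{**}$ which are monotone limits of sequences in $\cA$. A representation of $\cA$ comes from $(G,\g)$ if and only if the $R_\bq$ act nondegenerately, and this property passes to the components of a direct integral. The use of Hilbert--Schmidt norms for such a purpose goes back to Minlos, and the argument is close in spirit to the Choquet theory of \cite{He}.

Our second main result, Theorem \ref{thm-glimm}, is Glimm's theorem for nuclear Lie supergroups. Uniqueness of disintegration is equivalent to the type I property, to a criterion in terms of compact operators and, for metrizable $G$, to countable separation of the unitary dual. If these conditions fail, then the category of representations of the CAR algebra embeds fully into that of $(G,\g)$. Glimm's theorem for $\cA$ is of no direct use here, because the representations it produces need not come from $(G,\g)$. We give a variant of his construction in which the value of a Laplacian stays bounded at every stage.

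Section \ref{sec-basic} contains the definitions and an extension lemma. The algebra $\cA$ is introduced in Section \ref{sec-alg}, and the elements $R_\bq$ in Section \ref{sec-smooth}. Section \ref{sec-exist} proves existence of disintegration. In Section \ref{sec-car} we embed the representations of the CAR algebra, and in Section \ref{sec-unique} we prove the theorem on uniqueness.

\section{Basic definitions}\label{sec-basic}

Lie groups are modelled on Hausdorff locally convex spaces and are assumed to have a smooth exponential function, as in \cite{Ne10,NSZ}.

\begin{dfn}\label{dfn-super}
A \emph{Lie supergroup} is a pair $(G,\g)$ with the following properties.
\begin{itemize}
\item[(i)] $\g=\gev\oplus\god$ is a real locally convex Lie superalgebra with continuous bracket.
\item[(ii)] $G$ is a Lie group with Lie algebra $\gev$.
\item[(iii)] $G$ acts smoothly on $\g$ by even automorphisms $\Ad(g)$. This action extends the adjoint action, and its differential is the bracket.
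\end{itemize}
We call $(G,\g)$ \emph{nuclear} if $\gev$ is a nuclear space and both $G$ and $\god$ have countable dense subsets.
\end{dfn}

Throughout the paper $(G,\g)$ is nuclear. Then $\gev$ is separable as well. Following \cite{NS15}, we put $G_\eps:=G\times\{\one,\eps\}$, where $\eps^2=\one$ and $\Ad(\eps)$ is the parity automorphism. We set $x^\dagger:=-x$ for $x\in\gev$ and $x^\dagger:=-ix$ for $x\in\god$.

Let $(\pi,\sH)$ be a continuous unitary representation of $G$, and let $\sH^\infty$ be its space of smooth vectors. For $x\in\gev$, let $\partial\pi(x)$ be the skew-adjoint generator of $t\mapsto\pi(\exp tx)$. Every dense $G$-invariant subspace of $\sH^\infty$ is a core for $\partial\pi(x)$. Whenever it is defined, we write
\[
\omega_v^k(x_1,\dots,x_k):=\partial\pi(x_1)\cdots\partial\pi(x_k)v .
\]
For $v\in\sH^\infty$, this is a continuous $k$-linear map on $\gev^k$ with values in $\sH$, and its values are smooth vectors. We need two converse statements.
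\begin{itemize}
\item[(S1)] If $\omega^1_v$ is everywhere defined and continuous, and $\frac{d}{dt}\big|_{t=0}\pi(c(t))v=\omega_v^1(c'(0))$ for every smooth curve $c$ with $c(0)=\one$, then $v$ is a $C^1$-vector \cite[Lemma 3.3]{Ne10}.
\item[(S2)] If the $C^1$-vectors are dense and all $\omega^k_v$ are everywhere defined and continuous, then $v\in\sH^\infty$ \cite[Sec.\ 1]{NSZ}.
\end{itemize}

\begin{dfn}
A \emph{pre-representation} of $(G,\g)$ consists of a continuous unitary representation $(\pi,\sH)$ of $G_\eps$, a dense $G_\eps$-invariant subspace $\sD\subseteq\sH^\infty$, and a representation $\rho$ of the Lie superalgebra $\g$ on $\sD$, extended complex linearly, such that
\begin{itemize}
\item[(i)] $\rho(x)=\partial\pi(x)|_\sD$ for $x\in\gev$;
\item[(ii)] $\la\rho(x)u,v\ra=\la u,\rho(x^\dagger)v\ra$ for homogeneous $x\in\g$ and $u,v\in\sD$;
\item[(iii)] $\pi(g)\rho(x)\pi(g)^{-1}=\rho(\Ad(g)x)$ for $g\in G_\eps$ and $x\in\g$.
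\end{itemize}
If $\sD=\sH^\infty$, then $\Pi=(\pi,\rho,\sH)$ is called a \emph{unitary representation}.
\end{dfn}

The grading of $\sH$ is given by $\pi(\eps)$, so this agrees with the definition in \cite{NS15}. An \emph{intertwiner} is a bounded operator which intertwines the actions of $G_\eps$ and, on smooth vectors, those of $\g$. We call $\Pi$ \emph{irreducible} if $\sH\ne 0$ and its only self-intertwiners are the scalars.

The next lemma is proved in \cite{CCTV} in finite dimensions, and in \cite{NS13} for Fr\'echet--Lie supergroups with the Trotter property. We adapt the argument to our setting. Put $\zeta:=(1+i)/\sqrt2$.

\begin{lem}\label{lem-ext}
Every pre-representation extends uniquely to a unitary representation. For $x\in\god$, the operator $\bar\zeta\rho(x)$ is essentially self-adjoint on $\sD$, and
\begin{equation}\label{eq-odd}
\|\rho(x)v\|^2\le\tfrac12\|v\|\,\|\rho([x,x])v\|\qquad\text{for }v\in\sH^\infty .
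\end{equation}
\end{lem}

\begin{proof}
The operator $S:=\bar\zeta\rho(x)$ is symmetric, and $S^2$ is the restriction of the self-adjoint operator $T:=-\frac i2\partial\pi([x,x])$ to its core $\sD$. Hence $T\ge0$, and the spaces $(S\pm i)\sD\supseteq(S^2+1)\sD$ are dense. Thus the closure $Q_x$ of $S$ is self-adjoint, and $Q_x^2=T$. We can therefore define $\rho(x)v:=\zeta Q_xv$ for $v\in\sH^\infty$, and \eqref{eq-odd} holds. The vector $\rho(x)v$ is characterized by
\begin{equation}\label{eq-weak}
\la\rho(x)v,u\ra=\la v,\rho(x^\dagger)u\ra\qquad\text{for all }u\in\sD .
\end{equation}
This proves linearity in $x$ and uniqueness of the extension.

For $y\in\gev$ we put $\rho(y):=\partial\pi(y)|_{\sH^\infty}$. Apply \eqref{eq-weak} to $\rho(y)u$ and use the commutation relations on $\sD$. Since $\sD$ is a core for $\partial\pi(y)$, we find that $\rho(x)v$ lies in the domain of $\partial\pi(y)$ and
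\[
\partial\pi(y)\rho(x)v=\rho(x)\rho(y)v+\rho([y,x])v .
\]
By iteration, $\omega^k_{\rho(x)v}(y_1,\dots,y_k)$ is a finite sum of terms $\rho(x')\omega_v^j(y_{i_1},\dots,y_{i_j})$, where $x'$ is an iterated bracket of $x$ with the remaining $y_i$. Each term is multilinear, and it is continuous by \eqref{eq-odd}. Hence $\rho(x)v\in\sH^\infty$ by (S2). The bracket relations and (iii) now follow from \eqref{eq-weak}, and (ii) holds because $Q_x$ is self-adjoint.
\end{proof}

We keep the notation $Q_x$ for odd $x$, and put $Q_x:=-i\partial\pi(x)$ for even $x$. In both cases the domain of any pre-representation is a core for $Q_x$. The Cayley transform of $Q_x$ is $U_x:=(Q_x-i)(Q_x+i)^{-1}$.

\section{The $C^*$-algebra $\cA$}\label{sec-alg}

Fix a countable dense subgroup $\Gamma\subseteq G$ and a countable set $Y$ of homogeneous elements of $\g$ such that $Y\cap\god$ is dense in $\god$. Let $\Lambda$ be the free product of $\Gamma_\eps:=\Gamma\times\{\one,\eps\}$ and the free group on $Y$. We define $\cA$ to be the full group $C^*$-algebra of the discrete group $\Lambda$. It is unital and separable, and its representations are always assumed unital. A unitary representation $\Pi$ determines a representation $\wPi$ of $\cA$ by
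\[
\wPi(\gamma):=\pi(\gamma)\quad(\gamma\in\Gamma_\eps),\qquad \wPi(y):=U_y\quad(y\in Y).
\]

\begin{prp}\label{prp-full}
A bounded operator $T$ intertwines $\Pi$ and $\Pi'$ if and only if it intertwines $\wPi$ and $\wPi'$.
\end{prp}

\begin{proof}
If $T$ intertwines $\Pi$ and $\Pi'$, then $TQ_y\subseteq Q_y'T$ because $\sH^\infty$ is a core, and so $TU_y=U'_yT$. Conversely, let $T$ intertwine $\wPi$ and $\wPi'$. By continuity it intertwines $\pi$ and $\pi'$. Hence it preserves smooth vectors and intertwines the actions of $\gev$. For $v\in\sH^\infty$, the relation $T\rho(x)v=\rho'(x)Tv$ holds for $x\in Y$. By \eqref{eq-odd}, both sides are continuous in $x\in\god$.
\end{proof}

In particular, $\wPi$ determines $\Pi$. We call a representation of $\cA$ \emph{smooth} if it has the form $\wPi$. Subrepresentations of smooth representations are smooth by Proposition \ref{prp-full}, and direct sums of smooth representations are smooth by Lemma \ref{lem-ext}.

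\begin{lem}\label{lem-part}
Every representation $(\sigma,\sK)$ of $\cA$ has a largest smooth subrepresentation $\sK_s$. Intertwiners map $\sK_s$ into $\sK'_s$.
\end{lem}

\begin{proof}
By polar decomposition, the closure of the image of a smooth representation under an intertwiner is equivalent to a subrepresentation of it, and hence is smooth. Let $\sK_s$ be the sum of a maximal orthogonal family of nonzero smooth subrepresentations. By maximality, every smooth subrepresentation projects to zero in $\sK_s^\perp$. Both assertions follow.
\end{proof}

\section{The smoothing operators $R_\bq$}\label{sec-smooth}

A \emph{Hilbert seminorm} is a seminorm that comes from a positive semidefinite symmetric bilinear form. We use nuclearity in the following standard form. For every continuous seminorm $p$ on $\gev$ and every $\delta>0$, there is a continuous Hilbert seminorm $q\ge p$ such that $\sum_jp(e_j)^2\le\delta$ for every $q$-orthonormal sequence $(e_j)$.

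For each continuous Hilbert seminorm $q$ on $\gev$, fix a $q$-orthonormal sequence $(e_j)$, possibly finite, whose span is $q$-dense. For a smooth vector $v$ of a unitary representation, put
\[
\|v\|_{k,q}^2:=\sum_{j_1,\dots,j_k}\|\omega_v^k(e_{j_1},\dots,e_{j_k})\|^2
\]
if $\omega_v^k$ is $q$-continuous, and $\|v\|_{k,q}:=\infty$ otherwise. This is the Hilbert--Schmidt norm of $\omega_v^k$. It decreases when $q$ increases, and if it is finite, then
\begin{equation}\label{eq-hs}
\|\omega_v^k(x_1,\dots,x_k)\|\le q(x_1)\cdots q(x_k)\,\|v\|_{k,q}.
\end{equation}
A \emph{gauge} is a sequence $\bq=(q_k)_{k\ge1}$ of continuous Hilbert seminorms on $\gev$. We set
\[
\|v\|_\bq^2:=\|v\|^2+\sum_{k\ge1}\|v\|^2_{k,q_k}.
\]
The term with $k=1$ is the quadratic form of a Nelson Laplacian.

\begin{lem}\label{lem-est}
\begin{itemize}
\item[\rm(a)] For every smooth vector $v$ there is a gauge with $\|v\|_\bq^2\le\|v\|^2+1$.
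\item[\rm(b)] For every gauge $\bq$ and every $k$ there is a continuous seminorm $p$ on $\g$, depending only on $q_1,\dots,q_k$, such that in every unitary representation
\[
\|\rho(x_1)\cdots\rho(x_k)v\|\le p(x_1)\cdots p(x_k)\|v\|_\bq\qquad\text{whenever }\|v\|_\bq<\infty .
\]
\item[\rm(c)] For every continuous seminorm $p$ on $\gev$ and every $\delta>0$ there is a $\one$-neighborhood $U\subseteq G$ with the following property. If $v$ is a smooth vector of any unitary representation and $\|\omega_v^1(\cdot)\|\le p$, then $\|\pi(g)v-v\|\le\delta$ for all $g\in U$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For each $k$ there is a continuous seminorm $p$ with $\|\omega^k_v(x_1,\dots,x_k)\|\le\prod_i p(x_i)$. Choose $q_k\ge p$ with $\sum_jp(e_j)^2\le\frac12$. Then $\|v\|_{k,q_k}^2\le2^{-k}$.

(b) We use the induction of \cite[Sec.\ 3]{NS15}. By multilinearity it suffices to bound the left side for $\|v\|_\bq\le1$ and homogeneous $x_i$ in some $0$-neighborhood. We induct on the number $s$ of odd factors, treating all lengths $\le k$ together. For $s=0$ use \eqref{eq-hs}. For $s>0$, commute the first odd factor to the front. This gives a finite sum of terms $\rho(z)u$, where $z$ is an odd iterated bracket of some of the $x_i$, and $u$ is obtained from $v$ by applying at most $k-1$ factors, of which $s-1$ are odd. The induction hypothesis bounds $u$ and $\rho([z,z])u$, and \eqref{eq-odd} then bounds $\rho(z)u$.

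(c) For a smooth curve $c$ with left logarithmic derivative $\xi$, we have
\begin{equation}\label{eq-curve}
\tfrac{d}{dt}\pi(c(t))v=\pi(c(t))\rho(\xi(t))v .
\end{equation}
Every $g$ close enough to $\one$ is joined to $\one$ by a line segment $c:[0,1]\to G$ in a fixed chart, with $p(\xi(t))\le\delta$ for all $t$. Now integrate \eqref{eq-curve}.
\end{proof}

Let $(\sigma,\sK)$ be any representation of $\cA$. We put $\|v\|_\bq:=\infty$ unless $v$ is a smooth vector of the unitary representation on $\sK_s$. By Lemma \ref{lem-part}, $\|v\|_\bq$ can be computed in the cyclic subrepresentation generated by $v$. It therefore depends only on the positive functional $\varphi=\la\sigma(\cdot)v,v\ra$, and we may define
\[
h_\bq(\varphi):=\|v\|_\bq^2\in[0,\infty].
\]
If $\varphi$ and $\psi$ are represented by $v$ and $w$, then $\varphi+\psi$ is represented by $v\oplus w$. Hence $h_\bq$ is additive. It is also positively homogeneous, so it is an affine function from the state space $S(\cA)$ to $[1,\infty]$. We give $S(\cA)$ the weak-$*$ topology, in which it is compact and metrizable.

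\begin{prp}\label{prp-lsc}
Let $\varphi_i\to\varphi$ in $S(\cA)$. Let $\bq^i$ and $\bq$ be gauges such that, for each $k$, we have $q^i_k=q_k$ for all large $i$. If $h_{\bq^i}(\varphi_i)\le C<\infty$ for all $i$, then $h_\bq(\varphi)\le C$. In particular, $h_\bq$ is lower semicontinuous.
\end{prp}

\begin{proof}
\textbf{Step 1.} Represent $\varphi_i$ by a smooth vector $v_i$ of a unitary representation $(\pi_i,\rho_i,\sH_i)$. Fix a free ultrafilter on $\N$. We write $[u_i]$ for the class of a bounded sequence in the Hilbert space ultraproduct of the $\sH_i$. Consider the sequences
\[
u_i=\sum_{j=1}^m\pi_i(g_j)\rho_i(D_j)v_i,\qquad g_j\in G_\eps,\quad D_j\in\mathbf U(\g_\C),
\]
where $m$, $g_j$ and $D_j$ do not depend on $i$. They form a vector space which is stable under the termwise actions of $G_\eps$ and $\g$. By Lemma \ref{lem-est}(b) each such sequence is bounded, and for each $k\geq 1$ there is a continuous seminorm $p$ with
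\begin{equation}\label{eq-unif}
\|\rho_i(x_1)\cdots\rho_i(x_k)u_i\|\le p(x_1)\cdots p(x_k)\qquad\text{for all large }i .
\end{equation}
Let $\sD$ be the space of their classes, and let $\sH$ be its closure. Put
\[
\pi(g)[u_i]:=[\pi_i(g)u_i],\qquad\rho(x)[u_i]:=[\rho_i(x)u_i].
\]
The second formula is well defined on $\sD$, because for homogeneous $x$
\[
\la[\rho_i(x)u_i],[u'_i]\ra=\la[u_i],[\rho_i(x^\dagger)u_i']\ra .
\]
All algebraic conditions for a pre-representation are inherited termwise.

\textbf{Step 2.} Let $u=[u_i]\in\sD$. By \eqref{eq-unif} and Lemma \ref{lem-est}(c), the orbit map of $u$ is continuous at $\one$. Hence $\pi$ is continuous. Let $c$ be a smooth curve with $c(0)=\one$ and left logarithmic derivative $\xi$. By \eqref{eq-curve}, the second derivative of $t\mapsto\pi_i(c(t))u_i$ is
\[
\pi_i(c(t))\big(\rho_i(\xi(t))^2+\rho_i(\xi'(t))\big)u_i .
\]
By \eqref{eq-unif} it is bounded uniformly for large $i$ and small $t$. Taylor's formula therefore gives
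\[
\|\pi(c(t))u-u-t\rho(c'(0))u\|=O(t^2).
\]
Thus $\rho(x)=\partial\pi(x)$ on $\sD$ for even $x$, and the maps $\omega^k_u$ are continuous by \eqref{eq-unif}. By (S1) and (S2), $\sD\subseteq\sH^\infty$. Lemma \ref{lem-ext} now yields a unitary representation $\Pi$ on $\sH$.

\textbf{Step 3.} For $y\in Y$, the termwise action of the Cayley transforms $U_{y,i}$ maps $(Q_y+\sqrt{-1})u$ to $(Q_y-\sqrt{-1})u$ for all $u\in\sD$. Since $\sD$ is a core for $Q_y$, this action restricts to $U_y$ on $\sH$. Hence $\Lambda$ acts termwise under $\wPi$, and $v:=[v_i]$ represents $\varphi$. The bound \eqref{eq-hs} passes to the limit, so $\omega_v^k$ is $q_k$-continuous. Each finite partial sum of the series defining $\|v\|_\bq^2$ is the limit of the same partial sum for $v_i$, and hence is at most $C$.
\end{proof}

We use the same symbol for a representation of $\cA$ and for its normal extension to $\cA^{**}$.

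\begin{thm}\label{thm-R}
For every gauge $\bq$ there is a positive element $R_\bq\in\cA^{**}$, which is the strong limit of a decreasing sequence in $\cA$, such that for every representation $(\sigma,\sK)$ of $\cA$
\begin{equation}\label{eq-ball}
\sigma(R_\bq)\{u\in\sK:\|u\|\le1\}=\{v\in\sK:\|v\|_\bq\le1\}.
\end{equation}
The representation $\sigma$ is smooth if and only if the ranges of the operators $\sigma(R_\bq)$ span a dense subspace. In that case the union of these ranges is the space of smooth vectors.
\end{thm}

\begin{proof}
Let $h$ be a lower semicontinuous affine function on a compact convex set, with values in $(-\infty,\infty]$. The continuous affine functions lying strictly below $h$ form an upward directed family with supremum $h$ \cite[Cor.\ I.1.4]{Al}. The continuous affine functions on $S(\cA)$ are the self-adjoint elements of $\cA$, and $\cA$ is separable. By Proposition \ref{prp-lsc} there is thus an increasing sequence $\frac12\le a_1\le a_2\le\cdots$ in $\cA$ such that, in every representation,
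\begin{equation}\label{eq-sup}
\|v\|_\bq^2=\sup_n\la\sigma(a_n)v,v\ra .
\end{equation}
Let $R_\bq$ be the strong limit of the decreasing sequence $a_n^{-1/2}$. Then $R_\bq^2\le a_n^{-1}$, so $\|a_n^{1/2}R_\bq\|\le1$. This gives the inclusion $\subseteq$ in \eqref{eq-ball}. Conversely, if $\|v\|_\bq\le1$, then the vectors $u_n:=\sigma(a_n)^{1/2}v$ lie in the unit ball and $v=\sigma(a_n^{-1/2})u_n$. Any weak cluster point $u$ of $(u_n)$ satisfies $v=\sigma(R_\bq)u$.

By \eqref{eq-ball} and Lemma \ref{lem-est}(a), the union of the ranges is the space of smooth vectors of $\sK_s$, which is dense in $\sK_s$.
\end{proof}

\section{Existence of direct integral decompositions}\label{sec-exist}

From now on Hilbert spaces are separable, and direct integrals are taken over standard measure spaces. Every unitary representation is a direct sum of separable ones, since $\cA$ is separable.

Let $\cB$ be the smallest subset of $\cA^{**}$ which contains $\cA$ and is closed under strong-$*$ limits of bounded sequences. It is a $C^*$-algebra, and it contains every $R_\bq$. For $b\in\cB$, the function $\varphi\mapsto\varphi(b)$ is Borel on $S(\cA)$, and
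\begin{equation}\label{eq-borel}
\sigma=\int_X^\oplus\sigma_x\,d\mu(x)\quad\text{implies}\quad\sigma(b)=\int_X^\oplus\sigma_x(b)\,d\mu(x).
\end{equation}
Indeed, both properties hold on $\cA$ and pass to such limits. For unitary representations, we write $\Pi=\int^\oplus_X\Pi_x\,d\mu(x)$ if $\wPi=\int^\oplus_X\wPi_x\,d\mu(x)$.

\begin{thm}\label{thm-exist}
Let $\Pi=(\pi,\rho,\sH)$ be a unitary representation of a nuclear Lie supergroup, and let $\sZ$ be an abelian von Neumann algebra of self-intertwiners. Write $\sH=\int^\oplus_X\sH_x\,d\mu(x)$ so that $\sZ$ is the diagonal algebra. Then there are unitary representations $\Pi_x=(\pi_x,\rho_x,\sH_x)$, unique almost everywhere, such that $\Pi=\int_X^\oplus\Pi_x\,d\mu(x)$. They have the following properties.
\begin{itemize}
\item[\rm(a)] $\pi(g)=\int^\oplus_X\pi_x(g)\,d\mu(x)$ for every $g\in G_\eps$.
\item[\rm(b)] If $v\in\sH^\infty$ and $z\in\g$, then $v_x\in\sH_x^\infty$ and $(\rho(z)v)_x=\rho_x(z)v_x$ almost everywhere.
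\item[\rm(c)] If $\sZ$ is maximal abelian in the algebra of self-intertwiners, then almost every $\Pi_x$ is irreducible. If $\sZ$ is the center of that algebra, then off a null set the $\Pi_x$ are pairwise disjoint factor representations.
\end{itemize}
In particular, $\Pi$ is a direct integral of irreducible unitary representations.
\end{thm}

\begin{proof}
By Proposition \ref{prp-full}, the algebra of self-intertwiners is $\wPi(\cA)'$. By \cite[\S\S8.3--8.5]{Di} there is an essentially unique decomposition $\wPi=\int^\oplus\sigma_x\,d\mu(x)$, and the $\sigma_x$ satisfy (c). By Theorem \ref{thm-R} and separability of $\sH$, there are gauges $\bq^1,\bq^2,\dots$ such that $\wPi(b)$ is injective for $b:=\sum_m2^{-m}R_{\bq^m}$. By \eqref{eq-borel}, $\sigma_x(b)$ is injective for almost every $x$. For such $x$ the ranges of the $\sigma_x(R_{\bq^m})$ span a dense subspace, and so $\sigma_x=\wPi_x$ for a unique unitary representation $\Pi_x$.

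It remains to prove (a) and (b). Let $v\in\sH^\infty$ and choose $\bq$ with $\|v\|_\bq<\infty$. By \eqref{eq-sup} and monotone convergence,
\[
\|v\|^2_\bq=\int_X\|v_x\|_\bq^2\,d\mu(x).
\]
Hence $\|v_x\|_\bq<\infty$, and $v_x$ is smooth, for almost every $x$. Let $g\in G_\eps$. By Lemma \ref{lem-est}(c) there is a sequence $\gamma_n\in\Gamma_\eps$ such that $\pi'(\gamma_n)u\to\pi'(g)u$ for every vector $u$ with $\|u\|_\bq<\infty$ in every unitary representation $\Pi'$. Applying this to $v$ and to the $v_x$, we obtain $(\pi(g)v)_x=\pi_x(g)v_x$ almost everywhere. Since $\sH^\infty$ is dense, (a) follows.

For even $z$, (b) follows from (a) by taking difference quotients. For $z\in Y$ it follows from the decomposition of $U_z$, since $1-U_z=2i(Q_z+i)^{-1}$. For an arbitrary odd $z$, choose $y_n\in Y\cap\god$ with $p(z-y_n)\to0$, where $p$ is given by Lemma \ref{lem-est}(b) for $k=1$, and pass to the limit.
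\end{proof}

\begin{rmk}
Conversely, (a) and (b) imply that $\wPi=\int^\oplus\wPi_x\,d\mu(x)$, because $(Q_y+i)\sH^\infty$ is dense. Our notion of direct integral is therefore independent of $\Gamma$ and $Y$. The theorem also implies a Gelfand--Raikov property: an element of $G$ or $\g$ which acts nontrivially in some unitary representation does so in an irreducible one.
\end{rmk}

\begin{rmk}
Nuclearity cannot be omitted. On the additive group of the real Hilbert space $\ell^2$, the smooth positive definite function $\varphi(x)=e^{-\|x\|^2/2}$ defines a smooth unitary representation \cite[Thm 7.2]{Ne10}. If this were a direct integral of continuous characters, dominated convergence would give $\varphi(e_n)\to1$ along an orthonormal sequence, which is false.
\end{rmk}

\section{Representations of the CAR algebra}\label{sec-car}

Let $\cO_n:=M_{2^n}(\C)$, embedded in $\cO_{n+1}$ by $m\mapsto m\oplus m$. The inductive limit $\cO$ is the CAR algebra. Throughout this section we fix an irreducible unitary representation $\Pi$ on $\sH$ and a gauge $\bq$. We put $R:=\wPi(R_\bq)$, we let $\cC$ be the $C^*$-algebra generated by $\wPi(\cA)$ and $R$, and we assume that
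\begin{equation}\label{eq-wild}
R\ne0\qquad\text{and}\qquad\cC\cap K(\sH)=0,
\end{equation}
where $K(\sH)$ is the algebra of compact operators. What follows is modelled on Glimm's construction \cite{Gl}, \cite[\S9]{Di}. Two algebras are now involved: approximations are made in $\cC$, while matrix units are chosen in $\cA$.

\begin{lem}\label{lem-double}
For every nonzero linear map $W:\C^d\to\sH$ there are linear maps $\widetilde W_j:\C^d\oplus\C^d\to\sH$ such that
\[
\widetilde W_j^*c\,\widetilde W_j\longrightarrow W^*cW\oplus W^*cW\qquad\text{for all }c\in\cC .
\]
\end{lem}

\begin{proof}
After scaling, the columns of $W$ form a unit vector $w\in\sH^d$. By \eqref{eq-wild}, the formula $f(c+k):=\la cw,w\ra$ defines a state of the separable $C^*$-algebra $M_d(\cC)+K(\sH^d)$ which vanishes on the compact operators. By Glimm's Lemma \cite[11.2.1]{Di}, such a state is a weak-$*$ limit of vector states. Thus it is the limit of the states of a sequence of unit vectors $w_j$, and $w_j\to0$ weakly. Let $W_j:\C^d\to\sH$ have the components of $w_j$ as its columns. Then $W_j^*cW_j\to W^*cW$ and $W^*cW_j\to0$ for $c\in\cC$. Take $\widetilde W_j(\xi\oplus\eta):=W\xi+W_j\eta$.
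\end{proof}

\begin{prp}\label{prp-theta}
There is a unital completely positive map $\theta:\cA\to\cO$, vanishing on $\ker\wPi$, with the following properties.
\begin{itemize}
\item[\rm(a)] $\theta(\cA)$ is dense in $\cO$.
\item[\rm(b)] There are $e_n\in\cA$ with $0\le e_n\le1$ such that $\theta(b^*e_na)\to\theta(b)^*\theta(a)$ in norm for all $a,b\in\cA$.
\item[\rm(c)] There is a constant $M$ such that $h_\bq(\omega\circ\theta)\le M^2$ for every state $\omega$ of $\cO$.
\end{itemize}
\end{prp}

\begin{proof}
Let $(a_j)_{j\ge1}$ be a dense sequence in $\cA$. Choose $W_0:\C\to\sH$ such that $RW_0$ is an isometry, and fix $M>\|W_0\|$. We construct linear maps $W_n:\C^{2^n}\to\sH$ such that $\|W_n\|<M$ and $V_n:=RW_n$ is an isometry, together with finite sets $F_0\subseteq F_1\subseteq\cdots\subseteq\cA$. The maps
\[
\theta_n:\cA\to\cO_n,\qquad\theta_n(a):=V_n^*\wPi(a)V_n,
\]
are then unital and completely positive.

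\textbf{Step 1.} Suppose that $W_n$ is given. By Kadison's Transitivity Theorem \cite[2.8.3]{Di}, any bounded operator on $\sH$ agrees on a given finite dimensional subspace with some $\wPi(a)$, and $a$ can be chosen self-adjoint if the operator is. In particular, $\theta_n$ is surjective. Moreover, there is a self-adjoint $e_n\in\cA$ which acts as the projection $V_nV_n^*$ on the span of the ranges of $V_n,\wPi(a_1)V_n,\dots,\wPi(a_n)V_n$. This span is invariant under $V_nV_n^*$, so by functional calculus we may assume that $0\le e_n\le1$. Then
\begin{equation}\label{eq-exc}
\theta_n(a_i^*e_na_j)=\theta_n(a_i)^*\theta_n(a_j)\qquad\text{for }i,j\le n .
\end{equation}
Let $F_n$ be a finite set which contains the previously chosen sets, the elements $a_j$ and $a_i^*e_na_j$ for $i,j\le n$, and a $\theta_n$-preimage of every matrix unit of $\cO_0,\dots,\cO_n$.

\textbf{Step 2.} Apply Lemma \ref{lem-double} to $W_n$. Taking $c=R^2$, we see that $S_j:=\widetilde W_j^*R^2\widetilde W_j\to1$. For large $j$, put $W_{n+1}:=\widetilde W_jS_j^{-1/2}$. Then $RW_{n+1}$ is an isometry. Taking $c=1$ and $c=R\wPi(a)R$, we see that for sufficiently large $j$
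\[
\|W_{n+1}\|<M\qquad\text{and}\qquad\|\theta_{n+1}(a)-\theta_n(a)\|\le2^{-n}\quad\text{for }a\in F_n .
\]
This completes the recursion.

\textbf{Step 3.} The $\theta_n$ are contractions and $\bigcup_nF_n$ is dense. Hence they converge pointwise in norm to a unital completely positive map $\theta$, which vanishes on $\ker\wPi$, and
\[
\|\theta(a)-\theta_n(a)\|\le2^{1-n}\qquad\text{for }a\in F_n .
\]
Every matrix unit therefore lies in the closure of the vector space $\theta(\cA)$, which proves (a). The same estimate and \eqref{eq-exc} prove (b) for $a,b$ in the dense sequence, and hence for all $a,b$. Finally, if $\omega$ is a state of $\cO$, then $\omega\circ\theta_n$ is a convex combination of the states of vectors $RW_n\xi$ with $\|\xi\|=1$. By \eqref{eq-ball}, $h_\bq(\omega\circ\theta_n)\le M^2$. Now (c) follows from Proposition \ref{prp-lsc}.
\end{proof}

\begin{thm}\label{thm-car}
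Assume \eqref{eq-wild}. Then there is a fully faithful $*$-functor $\tau\mapsto\Pi^\tau$ from the unital representations of $\cO$ to the unitary representations of $(G,\g)$. It preserves direct integrals.
\end{thm}

\begin{proof}
For a representation $(\tau,\sL)$ of $\cO$, let $(\sigma,\sK)$ be the minimal Stinespring dilation of $\tau\circ\theta$. Thus $\sL\subseteq\sK$, the set $\sigma(\cA)\sL$ is total, and $P\sigma(a)|_\sL=\tau(\theta(a))$, where $P$ is the projection onto $\sL$. By Proposition \ref{prp-theta}(c), every $\xi\in\sL$ satisfies $\|\xi\|_\bq<\infty$. Hence $\sL\subseteq\sK_s$, and so $\sK_s=\sK$. We define $\Pi^\tau$ to be the unitary representation corresponding to $\sigma$.

An intertwiner $T:\sL\to\sL'$ extends to the intertwiner $\sigma(a)\xi\mapsto\sigma'(a)T\xi$. This map has norm at most $\|T\|$, because $T^*T$ commutes with $\tau(\cO)$. The extension is unique and is compatible with products and adjoints, so we have a faithful $*$-functor.

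For $\xi,\eta\in\sL$ and $a,b\in\cA$, Proposition \ref{prp-theta}(b) gives
\[
\la\sigma(e_n)\sigma(a)\xi,\sigma(b)\eta\ra=\la\tau(\theta(b^*e_na))\xi,\eta\ra\longrightarrow\la P\sigma(a)\xi,P\sigma(b)\eta\ra .
\]
Thus $\sigma(e_n)\to P$ weakly. Every intertwiner $S:\sK\to\sK'$ therefore satisfies $SP=P'S$. Its restriction $\sL\to\sL'$ intertwines $\tau\circ\theta$ and $\tau'\circ\theta$, and hence $\tau$ and $\tau'$ by Proposition \ref{prp-theta}(a). So the functor is full. Finally, a direct integral of minimal dilations is a minimal dilation of the direct integral.
\end{proof}

\section{Unique direct integral decompositions}\label{sec-unique}

We say that $(G,\g)$ is of \emph{type I} if $\wPi(\cA)''$ is of type I for every unitary representation $\Pi$. The \emph{unitary dual} is the set of equivalence classes of irreducible unitary representations.

A decomposition $\Pi=\int^\oplus_X\Pi_x\,d\mu(x)$ into irreducible representations determines a measure class on the dual: a set $N$ of classes is \emph{negligible} if $\{x:[\Pi_x]\in N\}$ is contained in a null set. We say that \emph{disintegration is unique} if, for every $\Pi$, all such decompositions have the same negligible sets.

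Let $P(\cA)$ be the Polish space of pure states of $\cA$, and let $P_s$ be the subset of those whose GNS representation is smooth. Write $\varphi\sim\psi$ if the GNS representations are equivalent, so that the dual is $P_s/{\sim}$. The dual is \emph{countably separated} if there is a Borel map $f:P_s\to\{0,1\}^\N$ such that $f(\varphi)=f(\psi)$ exactly when $\varphi\sim\psi$. Let $E_0$ be the relation of eventual equality on $\{0,1\}^\N$. By the zero-one law, $E_0$ has no Borel complete invariant of this kind.

\begin{thm}\label{thm-glimm}
For a nuclear Lie supergroup $(G,\g)$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $(G,\g)$ is of type I.
\item[\rm(ii)] For every irreducible unitary representation $\Pi$ and every gauge $\bq$ with $\wPi(R_\bq)\ne0$, the $C^*$-algebra generated by $\wPi(\cA)$ and $\wPi(R_\bq)$ contains the compact operators.
\item[\rm(iii)] Disintegration is unique.
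\item[\rm(iv)] $(G,\g)$ has no factor representation of type II.
\item[\rm(v)] $(G,\g)$ has no factor representation of type III.
\item[\rm(vi)] There is no fully faithful $*$-functor from the unital representations of the CAR algebra to the unitary representations of $(G,\g)$.
\end{itemize}
These conditions are implied by, and for metrizable $G$ equivalent to, the following one.
\begin{itemize}
\item[\rm(vii)] The unitary dual is countably separated.
\end{itemize}
When {\rm(i)} holds, the central decomposition of any $\Pi$ has the form $\int^\oplus n(x)\Pi_x\,d\mu(x)$ with pairwise inequivalent irreducible $\Pi_x$, and every decomposition of this form is the central one. When {\rm(i)} fails, some unitary representation has two decompositions into irreducible representations which have no component in common.
\end{thm}

\begin{proof}
\textbf{Step 1.} We show that if (ii) fails, then so do all the other conditions. An irreducible $C^*$-algebra which does not contain the compact operators meets them trivially \cite[4.1.10]{Di}. So \eqref{eq-wild} holds for some $\Pi$ and $\bq$, and Theorem \ref{thm-car} applies. Thus (vi) fails. The commutant of $\Pi^\tau$ is isomorphic to $\tau(\cO)'$, and $\cO$ has factor representations of types II and III. Thus (i), (iv) and (v) fail.

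View $\cO$ as $\bigotimes M_2(\C)$. For $x\in\{0,1\}^\N$, let $\omega_x$ be the pure product state given by the standard basis vectors $f_0,f_1$ of $\C^2$, and let $\omega'_x$ be the one given by the basis $(f_0\pm f_1)/\sqrt2$. Let $\tau_x$ and $\tau_x'$ be their GNS representations. The following facts are classical.
\begin{itemize}
\item $\tau_x\cong\tau_y$ if and only if $x\mathrel{E_0}y$.
\item No $\tau_x$ is equivalent to any $\tau'_y$.
\item The GNS representation of the trace is equivalent both to $\int^\oplus\tau_x\,dx$ and to $\int^\oplus\tau'_x\,dx$, where $dx$ is Haar measure.
\end{itemize}
Applying the functor, we obtain two decompositions of one unitary representation with no component in common. Thus (iii) fails. Finally, $x\mapsto\omega_x\circ\theta$ is a continuous map into $P_s$, and the GNS representation of $\omega_x\circ\theta$ corresponds to $\Pi^{\tau_x}$. This map pulls $\sim$ back to $E_0$, so (vii) fails.

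\textbf{Step 2.} For the rest of the proof we assume (ii). We first construct invariants. Let $\mathcal Q$ be a countable set of gauges, and let $\cC\subseteq\cB$ be the separable $C^*$-algebra generated by $\cA$ and the $R_\bq$ with $\bq\in\mathcal Q$. By \cite[3.3.4]{Di} there are closed ideals $J_1,J_2,\dots$ of $\cC$ such that each closed ideal is generated by the $J_m$ it contains. Let $z_m\in\cB$ be the limit of an increasing sequential approximate unit of $J_m$. It is a central projection of $\cA^{**}$. For a factor representation $\sigma$ of $\cA$, put
\[
\kappa(\sigma):=(\sigma(z_m))_{m}\in\{0,1\}^\N .
\]
This sequence determines the kernel of $\sigma$ in $\cC$. Let $D$ be the set of classes of irreducible $\sigma$ such that $\sigma(R_\bq)\ne0$ for some $\bq\in\mathcal Q$. Such a $\sigma$ is smooth, and $\sigma(\cC)$ contains the compact operators by (ii). By \cite[4.1.10]{Di}, $\sigma$ is determined up to equivalence by its kernel in $\cC$. Hence \emph{$\kappa$ is injective on $D$}.

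\textbf{Step 3.} Let $\Pi$ be a unitary representation. Choose $\mathcal Q$ so that the ranges of the $\wPi(R_\bq)$, $\bq\in\mathcal Q$, span a dense subspace. Consider a decomposition $\Pi=\int^\oplus_X\Pi_x\,d\mu(x)$ into irreducible representations. As in the proof of Theorem \ref{thm-exist}, almost every $\Pi_x$ belongs to $D$. Put $k(x):=\kappa(\wPi_x)$. By \eqref{eq-borel}, $\wPi(z_m)$ is multiplication by the $m$-th coordinate of $k$. The class of $k_*\mu$ is therefore that of the joint spectral measure of the $\wPi(z_m)$, and depends only on $\Pi$.

A subset $N$ of the dual is negligible if and only if $\kappa(N\cap D)$ is contained in a $k_*\mu$-null set. One direction is clear. For the other, choose a conull Borel set $X_0$ on which $k$ is Borel and $[\Pi_x]\in D\setminus N$. Then $k(X_0)$ is analytic, hence measurable. It has full measure, and it misses $\kappa(N\cap D)$ by Step 2. This proves (iii).

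If $\Pi$ is a factor representation, then the $\wPi(z_m)$ are scalars, so $k$ is constant almost everywhere. Almost all $\Pi_x$ are then equivalent, and $\Pi$ is a multiple of an irreducible representation \cite[8.1.7]{Di}. For arbitrary $\Pi$, Theorem \ref{thm-exist} now shows that the central decomposition has the asserted form, and that $\Pi$ is of type I \cite[8.4.8]{Di}. This proves (i), and (iv), (v) and (vi) follow from it.

Conversely, let $\Pi=\int^\oplus n(x)\Pi_x\,d\mu(x)$ with pairwise inequivalent irreducible $\Pi_x$. Then $k$ is injective off a null set, so the $\wPi(z_m)$ generate the diagonal algebra. This algebra is therefore central. Since the components are factor representations, it is the whole center.

\textbf{Step 4.} It remains to prove (vii) when $G$ is metrizable. Choose continuous Hilbert seminorms $p_1\le p_2\le\cdots$ on $\gev$ such that every continuous seminorm is dominated by one of them. Identify $\bn\in\N^\N$ with the gauge $(p_{n_k})_k$. By Proposition \ref{prp-lsc}, the set
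\[
Z:=\{(\varphi,\bn)\in P(\cA)\times\N^\N: h_\bn(\varphi)\le2\}
\]
is closed, and hence Polish. Its projection to $P(\cA)$ lies in $P_s$, and meets every class in $P_s$ by Lemma \ref{lem-est}(a). The relation $\sim$ is Borel on $P(\cA)$, since $\varphi\sim\psi$ if and only if $\|\varphi(u^*\cdot u)-\psi\|\le1$ for some $u$ in a fixed countable dense set of unitaries. Let $E$ be its pullback to $Z$.

By the theorem of Harrington, Kechris and Louveau \cite{HKL}, either $E$ has a Borel complete invariant $f:Z\to\{0,1\}^\N$, or some continuous map $x\mapsto(\varphi_x,\bn_x)$ from $\{0,1\}^\N$ to $Z$ pulls $E$ back to $E_0$. Suppose the latter. By compactness, the $\bn_x$ are bounded coordinatewise by a single $\bn$, and then $h_\bn(\varphi_x)\le2$ for all $x$. Apply Step 2 with $\mathcal Q=\{\bn\}$. All the $\varphi_x$ define classes in $D$, so $x\mapsto(\varphi_x(z_m))_m$ is a Borel complete invariant for $E_0$. This is impossible.

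Hence $f$ exists. It induces a complete invariant $\bar f$ on $P_s$, where $\bar f(\psi):=f(\varphi,\bn)$ for any $(\varphi,\bn)\in Z$ with $\varphi\sim\psi$. The preimages under $\bar f$ of a clopen set and of its complement are disjoint analytic subsets of $P(\cA)$ with union $P_s$. By Lusin's Separation Theorem they are Borel in $P_s$. Thus $\bar f$ is Borel.
\end{proof}

\begin{cor}\label{cor-ccr}
Suppose that in every irreducible unitary representation of $(G,\g)$, some $\partial\pi(x)$ with $x\in\gev$ has compact resolvent. Then $(G,\g)$ is of type I and disintegration is unique.
\end{cor}

\begin{proof}
By \eqref{eq-hs} and \eqref{eq-ball}, the operator $\partial\pi(x)\wPi(R_\bq)$ is bounded. Hence $\wPi(R_\bq)$ is compact, and Theorem \ref{thm-glimm}(ii) holds by \cite[4.1.10]{Di}.
\end{proof}

If $\dim G<\infty$ and $\pi(f)$ is compact for all test functions $f$, then $\wPi(R_\bq)$ is again compact, since by Lemma \ref{lem-est}(c) it is a norm limit of operators $\pi(f)\wPi(R_\bq)$. This recovers the criterion for uniqueness in \cite[Sec.\ 7]{NS15}.

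\begin{rmk}
Let $J$ be a closed ideal of $\cA$. Theorems \ref{thm-exist} and \ref{thm-glimm} and Corollary \ref{cor-ccr} remain true, with the same proofs, for the category of unitary representations with $\wPi(J)=0$. Indeed, this condition passes to almost all components of a direct integral, it defines a closed subset of $P(\cA)$, and it passes from $\Pi$ to every $\Pi^\tau$ because $\theta$ vanishes on $\ker\wPi$. For a given $y\in\gev$, which we may include in $Y$, the condition $-i\partial\pi(y)\ge0$ is of this kind, as it is equivalent to $\operatorname{Im}U_y\le0$. The results therefore also hold for the positive energy representations of any nuclear Lie supergroup.
\end{rmk}

\end{document}
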